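\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of flat closing for subgroups of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Haglund proved that a subgroup $\Gamma$ of a Coxeter group contains $\Z^n$ if it acts cocompactly on a
combinatorially convex subcomplex of the Davis complex containing an $n$-flat. We give a short proof, based on the
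pigeonhole principle and a dimension count in the geometric representation. The convexity hypothesis plays no role:
it suffices that the flat stay within bounded distance of a $\Gamma$-orbit. In particular the theorem extends to
${\rm CAT}(0)$-convex subsets, which answers a question of Caprace and Haglund.
\end{abstract}

\maketitle

\section*{Introduction}

An \textbf{$n$-flat} in a ${\rm CAT}(0)$ space is an isometrically embedded copy of Euclidean $n$-space. When a
group acts geometrically on such a space, the flat torus theorem attaches an $n$-flat to each subgroup isomorphic
to $\Z^n$. The flat closing problem \cite[\S$6.B_3$]{Gro93} asks for the reverse implication:

\smallskip
\emph{If the space contains an $n$-flat, must the group contain $\Z^n$?}

\smallskip
In general it need not, by a recent example of Martelli (see the introduction of \cite{AH26}). For Coxeter groups
the problem was solved by Caprace and Haglund. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $\Sigma$
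is its Davis complex with the usual ${\rm CAT}(0)$ metric. An intersection of closed half-spaces of $\Sigma$ is
called \textbf{combinatorially convex}. The main theorem of \cite{CH09} reads as follows.

\begin{theointro}[Caprace--Haglund]\label{thmA}
Suppose that $\Gamma\le W$ stabilizes a combinatorially convex subcomplex $X\subset\Sigma$ and is cocompact on it.
If there is an $n$-flat in $X$, then $\Gamma$ has a subgroup isomorphic to $\Z^n$.
\end{theointro}

The proof in \cite{CH09} analyses the group generated by the reflections in the walls crossing the flat, and then
treats an affine case and a product case separately. It relies on Caprace's criterion for recognizing Euclidean
triangle subgroups \cite{Cap06}, a theorem of Krammer on their parabolic closures, the parallel wall theorem
\cite{BrH93}, and the separability of wall stabilizers.

Two other lines of work are close to this result.
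\begin{itemize}
\item Genevois \cite[Theorem~5.1]{Gen17} gave a direct proof that the fundamental group of a compact special cube
complex contains $\Z^n$ when its universal cover contains a combinatorial $n$-flat. This does not address the
main difficulty of Theorem~\ref{thmA}, namely that crossing walls may have non-commuting reflections.

\item Azuelos and Hagen \cite{AH26} proved a quasiflat closing theorem for hierarchically hyperbolic groups, and
Cashen, Chu and Tao \cite{CCT26} showed that $W$ is virtually such a group. This gives a route to the case
$\Gamma=W$ through the theory of hierarchically hyperbolic spaces.
\end{itemize}

Our purpose is to prove Theorem~\ref{thmA} from the basic properties of roots and half-spaces, together with
Selberg's lemma. None of the results listed above is used, and there is no case distinction. The argument gives a
stronger statement.

\begin{theointro}\label{thmB}
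Let $\Gamma$ be any subgroup of $W$. If some $n$-flat of $\Sigma$ lies in a bounded neighbourhood of a
$\Gamma$-orbit, then $\Gamma$ has a subgroup isomorphic to $\Z^n$.
\end{theointro}

A set on which $\Gamma$ acts cocompactly lies in a bounded neighbourhood of an orbit, so Theorem~\ref{thmB}
contains Theorem~\ref{thmA}. Caprace and Haglund asked whether ${\rm CAT}(0)$-convex subsets could be allowed in
their theorem. We know of no earlier answer, and Theorem~\ref{thmB} gives a positive one.

\begin{corintro}\label{corC}
Suppose that $\Gamma\le W$ stabilizes a non-empty closed ${\rm CAT}(0)$-convex subset $X\subset\Sigma$ and is
cocompact on it. Then $X$ contains an $n$-flat if and only if $\Gamma$ contains $\Z^n$. Moreover $\Gamma$ is
hyperbolic if and only if it does not contain $\Z^2$.
\end{corintro}

\begin{proof}
The group $\Gamma$ acts geometrically on the proper ${\rm CAT}(0)$ space $X$. The first assertion follows from
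Theorem~\ref{thmB} and the flat torus theorem \cite[Corollary~II.7.2]{BH99}. The second follows from the first,
since such a space is hyperbolic exactly when it has no $2$-flat \cite[III.H.1.5]{BH99}.
\end{proof}

It is also shown in \cite[\S6]{CH09} that flats in buildings lie in apartments. That argument is separate from the
proof of Theorem~\ref{thmA}, and we do not revisit it.

\smallskip
The idea of the proof is to let normality produce the commutation relations. The walls crossing the flat fall into
finitely many directions, and each direction $\delta$ determines a space $V_\delta$ spanned by roots. We find a
subgroup $G\le\Gamma$ which preserves each $V_\delta$ and acts faithfully on their sum. The kernels of the actions on
the $V_\delta$ are then normal subgroups with trivial intersection. On the other hand, any $n-1$ directions
contain a common line, and following this line yields a non-trivial element of the corresponding kernels. These two
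facts force $G$ to contain $\Z^n$.

Two ideas are taken from \cite[\S\S4--5]{CH09}: sorting the walls by the direction of their trace on the flat, and
applying the pigeonhole principle along a line parallel to $n-1$ traces. The ingredients added here are the
dimension count of Lemma~\ref{lem:stable}, the group $G$, and the use of its normal subgroups.

\smallskip
Section~\ref{sec:prelim} fixes notation and lists the standard facts we need. Section~\ref{sec:normal} contains an
elementary lemma on normal subgroups. In Section~\ref{sec:walls} we attach the spaces $V_\delta$ to a flat, and in
Section~\ref{sec:proof} we prove Theorem~\ref{thmB}.

\section{Preliminaries}\label{sec:prelim}

General references are \cite[Chapter~5]{Hum90} and \cite{Dav08}. The group $W$ acts faithfully on $V=\R^S$ by its
geometric representation. Let $\Phi=\Phi^+\sqcup-\Phi^+\subset V$ be the set of \textbf{roots}. Each root $\alpha$
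has an associated reflection $r_\alpha\in W$, and distinct positive roots give distinct reflections. A root $\alpha$
\textbf{separates} two elements $u,w\in W$ if $u\inv\alpha$ and $w\inv\alpha$ have opposite signs.

The space $\Sigma$ is proper, and $W$ acts on it properly by isometries. It is covered by the translates $wK$ of a
compact set $K$, called \textbf{chambers}. The \textbf{half-space} $H_\alpha$ is the union of the chambers $wK$ with
$w\inv\alpha\in\Phi^+$. It is closed, and $H_\alpha\cap H_{-\alpha}$ is the fixed set of $r_\alpha$, called the
\textbf{wall} of $\alpha$. We use the following standard facts.

\begin{enumerate}
\item[(P1)] Any two distinct elements of $W$ are separated by a root. If $\alpha$ is positive and $w\inv\alpha$ is
negative, then $r_\alpha w$ is shorter than $w$ \cite[\S\S5.6--5.7]{Hum90}.

\item[(P2)] A bounded subset of $\Sigma$ meets only finitely many chambers and walls, and point stabilizers are
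finite.

\item[(P3)] Both $H_\alpha$ and $\Sigma\setminus H_\alpha$ are convex.

\item[(P4)] $W$ has a torsion-free normal subgroup $W_0$ of finite index.
\end{enumerate}

Here (P2) follows from properness, and (P4) is Selberg's lemma \cite{Sel60}, which holds for all finitely generated
subgroups of ${\rm GL}(V)$. We recall the reason for (P3); see also \cite{NV02}. A wall is convex, being a fixed
set. It is orthogonal to every cell that it meets, so it has a neighbourhood which splits as the metric product of
the wall and an interval. Hence a geodesic not contained in the wall meets it at most once, and crosses it there
unless that point is an endpoint.

\section{The normal subgroup lemma}\label{sec:normal}

The following is the familiar argument on irredundant subdirect products. By convention, the intersection of the
empty family of subgroups of $G$ is $G$.

\begin{lem}\label{lem:normal}
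Let $G$ be a torsion-free group and let $(N_\delta)_{\delta\in\Delta}$ be a finite family of normal subgroups with
trivial intersection. Assume that $\bigcap_{\delta\in E}N_\delta\neq\{1\}$ for every $E\subset\Delta$ with $|E|<n$.
Then $G$ contains $\Z^n$.
\end{lem}

\begin{proof}
Choose a minimal subfamily $N_1,\dots,N_m$ with trivial intersection. By assumption $m\ge n$. By minimality, for each
$i$ there is an element $g_i\neq1$ of $\bigcap_{j\neq i}N_j$.

Let $i\neq j$. Each $N_k$ is normal and contains at least one of $g_i,g_j$, so it contains $[g_i,g_j]$. Thus $g_i$ and
$g_j$ commute. If $g_1^{a_1}\cdots g_m^{a_m}=1$, then $g_i^{a_i}$ is a product of elements of $N_i$. It therefore lies
in all of $N_1,\dots,N_m$, whence $a_i=0$. So $g_1,\dots,g_m$ generate a copy of $\Z^m$.
\end{proof}

\section{The roots cutting a flat}\label{sec:walls}

Let $F\subset\Sigma$ be an $n$-flat, with $n\ge1$. A positive root $\alpha$ \textbf{cuts} $F$ if $F\cap H_\alpha$ and
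$F\setminus H_\alpha$ are both non-empty. By (P3) these two sets then partition the Euclidean space $F$ into convex
pieces, so $F\cap H_\alpha$ is a closed Euclidean half-space of $F$. Its boundary is a hyperplane $h_\alpha$ of $F$,
contained in the wall of $\alpha$. The parallelism class of $h_\alpha$ is the \textbf{direction} of $\alpha$. Let
$\Delta$ be the set of directions of the roots cutting $F$.

The next lemma also follows from \cite[Lemma~3]{NR03}. We prove it by a well-known use of $W_0$, as in \cite{DJ99}.

\begin{lem}\label{lem:finite}
The set $\Delta$ is finite.
\end{lem}

\begin{proof}
If $\alpha$ and $\beta$ have different directions, then $h_\alpha$ meets $h_\beta$. The non-trivial element
$r_\alpha r_\beta$ thus fixes a point and has finite order, so it is not in $W_0$. Hence $r_\alpha$ and $r_\beta$ have
different images in $W/W_0$, and $|\Delta|\le[W:W_0]$.
\end{proof}

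For each $p\in F$, fix an element $w_p\in W$ of minimal length such that $p\in w_pK$.

\begin{lem}\label{lem:separate}
Let $p,q\in F$. If a positive root $\alpha$ separates $w_p$ from $w_q$, then $\alpha$ cuts $F$ and $h_\alpha$ meets
the segment $[p,q]$.
\end{lem}

\begin{proof}
Say $w_p\inv\alpha$ is positive and $w_q\inv\alpha$ is negative, so that $p\in H_\alpha$ and $q\in H_{-\alpha}$. If $q$
were in $H_\alpha$, it would be fixed by $r_\alpha$ and would lie in $r_\alpha w_qK$. By (P1) this contradicts the
minimality of $w_q$. So $q\notin H_\alpha$, and the lemma follows.
\end{proof}

By a \textbf{ball} we mean a closed ball of $F$. Given a ball $A$ and $\delta\in\Delta$, let $\Phi_\delta(A)$ be the set
of roots $\alpha$ which cut $F$, have direction $\delta$, and satisfy $h_\alpha\cap A\neq\emptyset$. This set is finite
by (P2). Let $V_\delta(A)\subset V$ be its linear span.

\begin{lem}\label{lem:stable}
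There is $\rho>0$ with the following property. For every $R\ge\rho$ there is a ball $A$ of radius $R$ such that
$V_\delta(A')=V_\delta(A)$ for all $\delta\in\Delta$ and all balls $A'\subset A$ of radius $\rho$.
\end{lem}

\begin{proof}
Put $f(A)=\sum_{\delta\in\Delta}\dim V_\delta(A)$, and let $f_R$ be the minimum of $f$ over the balls of radius $R$. The
integer $f_R$ is non-decreasing in $R$ and at most $|\Delta|\cdot|S|$. Hence it is constant on some interval
$[\rho,\infty)$. Given $R\ge\rho$, choose $A$ of radius $R$ with $f(A)=f_R$. If $A'\subset A$ has radius $\rho$, then
$V_\delta(A')\subset V_\delta(A)$ for all $\delta$, while $f(A')\ge f_\rho=f(A)$. So all these inclusions are
equalities.
\end{proof}

\section{From flats to normal subgroups}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $F$ be an $n$-flat in a bounded neighbourhood of a $\Gamma$-orbit. We may assume $n\ge1$, and we use the notation
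of Section~\ref{sec:walls}. By (P2), the elements $w_p$ with $p\in F$ lie in finitely many cosets $\Gamma w$. This
remains true when $\Gamma$ is replaced by $\Gamma\cap W_0$, so we may assume that $\Gamma$ is torsion-free.

Let $\rho$ be given by Lemma~\ref{lem:stable}, and let $A_p$ be the ball of radius $\rho$ centred at $p\in F$. Define
the \textbf{type} of $p$ to be
$$\Big(\,\Gamma w_p,\ \big(w_p\inv\,\Phi_\delta(A_p)\big)_{\delta\in\Delta}\Big).$$
The wall of any root in $w_p\inv\Phi_\delta(A_p)$ comes within distance $\rho$ of $K$. By (P2) and
Lemma~\ref{lem:finite}, the number $t$ of types is therefore finite. Fix $L>\diam K$, and let $A$ be a ball of radius
$R=\rho+tL$ provided by Lemma~\ref{lem:stable}. Denote its centre by $o$, and set
$$V_\delta=V_\delta(A),\qquad U=\sum_{\delta\in\Delta}V_\delta.$$

For $u,w\in W$, write $u\sim w$ if every root separating $u$ from $w$ belongs to $U$. This is an equivalence
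relation, and any $g\in W$ with $gU=U$ permutes its classes by left multiplication. By Lemma~\ref{lem:separate}, all
the $w_p$ with $p\in A$ belong to a single class $\mathscr{C}$. Consider the group
$$G=\{g\in\Gamma \mid g\mathscr{C}=\mathscr{C}\text{ and }gV_\delta=V_\delta\text{ for all }\delta\in\Delta\},$$
and let $N_\delta$ be the kernel of its action on $V_\delta$. The $N_\delta$ are normal in $G$. In view of
Lemma~\ref{lem:normal}, the two claims below complete the proof.

\begin{claim}
The intersection of all the $N_\delta$ is trivial.
\end{claim}

Let $g\in G\setminus\{1\}$ and $w\in\mathscr{C}$. By (P1), some root $\alpha$ separates $w$ from $gw$. Since
$gw\in\mathscr{C}$, we have $\alpha\in U$. As $w\inv\alpha$ and $w\inv g\inv\alpha$ have opposite signs, $g$ does not fix
$\alpha$. So $g$ acts non-trivially on $U$, hence on some $V_\delta$.

\begin{claim}
If $E\subset\Delta$ and $|E|<n$, then $\bigcap_{\delta\in E}N_\delta$ is non-trivial.
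\end{claim}

Since $|E|<n$, some ray of $F$ issuing from $o$ is parallel to all the directions in $E$. Among the $t+1$ points of
this ray at distances $0,L,\dots,tL$ from $o$, two distinct points $p$ and $q$ have the same type. Put
$g=w_qw_p\inv$. Equality of types means that $g\in\Gamma$ and
$$g\,\Phi_\delta(A_p)=\Phi_\delta(A_q)\qquad\text{for all }\delta\in\Delta.$$
Moreover $g\neq1$, because $p$ and $q$ are too far apart to lie in a common chamber.

The balls $A_p$ and $A_q$ are contained in $A$. By the choice of $A$, each of the sets $\Phi_\delta(A_p)$ and
$\Phi_\delta(A_q)$ spans $V_\delta$. Thus $g$ preserves every $V_\delta$, and hence $U$. As it sends
$w_p\in\mathscr{C}$ to $w_q\in\mathscr{C}$, it also preserves $\mathscr{C}$. Therefore $g\in G$.

Now let $\delta\in E$. Every hyperplane of direction $\delta$ is at the same distance from $p$ as from $q$, so
$\Phi_\delta(A_p)=\Phi_\delta(A_q)$. Thus $g$ permutes a finite spanning set of $V_\delta$. It follows that some positive
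power of $g$ lies in $N_\delta$ for all $\delta\in E$. This power is non-trivial, because $\Gamma$ is torsion-free.
\end{proof}

\begin{rem}
In \cite[Theorem~5.2]{CH09} the copy of $\Z^n$ is found inside the group $W_F$ generated by the reflections in the
walls separating points of $F$. This refinement follows from Theorem~\ref{thmB}. Indeed, $w_qw_p\inv$ is the product
of the reflections in the walls crossed by a minimal gallery from $w_pK$ to $w_qK$. By Lemma~\ref{lem:separate} the
corresponding positive roots cut $F$, and by the discussion of (P3) these walls separate points of $F$. So
$w_qw_p\inv\in W_F$ for all $p,q\in F$. The elements $w_p$ therefore lie in finitely many cosets of $\Gamma\cap W_F$,
and Theorem~\ref{thmB} applies to this subgroup.
\end{rem}

\end{document}
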